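\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\db}{\bar\partial}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Lim}{\operatorname{Lim}}
\newcommand{\ch}{\operatorname{ch}}
\renewcommand{\tilde}{\widetilde}

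\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{Bott--Borel--Weil Theory for Groups over Commutative $C^*$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cA=C(S)$ be a commutative unital $C^*$-algebra and
$X(\cA)=G(\cA)/P(\cA)$ a flag manifold over $\cA$. We determine, in all
degrees, the Dolbeault cohomology of every homogeneous line bundle on $X(\cA)$,
computed with forms whose derivatives are bounded on bounded sets. It is zero or
a single finite dimensional irreducible module, given by Bott's rule.

This is part of a theory of the spaces $C(S,M)$, where $M$ is any simply
connected compact complex manifold. We prove a K\"unneth formula for them, and a
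Hodge decomposition if $M$ is K\"ahler. If $M$ is projective, every holomorphic
vector bundle of bounded type on $C(S,M)$ comes, on each component, from a finite
power of $M$. For ordinary sheaf cohomology, Bott's Theorem fails whenever
$\dim\cA=\infty$.
\end{abstract}

\section{Introduction}\label{sec:1}

Tensoring a complex semisimple Lie algebra $\g$ and a parabolic subalgebra $\fp$
with a commutative unital Banach algebra $\cA$ produces two Banach--Lie algebras.
They belong to a $1$-connected group $G(\cA)$ and a connected subgroup $P(\cA)$,
and $X(\cA)=G(\cA)/P(\cA)$ is the corresponding flag manifold over $\cA$. Each
holomorphic character $\chi$ of $P(\cA)$ defines a line bundle $\cL_\chi$ on it.

M\"uller, Neeb and Sepp\"anen showed that the holomorphic sections of $\cL_\chi$
form a Banach module for $G(\cA)$ (\cite{MNS10}). Neeb and Sepp\"anen then found
the characters for which this module is non-zero: they are the finite products of
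dominant characters of $P(\C)$ composed with evaluations
(\cite[Thm.~4.2]{NS11}). For $\cA=\C$ this is the degree zero part of Bott's
Theorem (\cite{Bo57}), which describes the cohomology in all degrees. Its
classical proofs rely on compactness, which is lost over $\cA$.

In this paper we prove Bott's Theorem in all degrees over every commutative
unital $C^*$-algebra $\cA=C(S)$ (Theorem~\ref{bott}). We use forms of {\it bounded
type}, whose derivatives are bounded on bounded sets. This is no condition in
finite dimensions, and all holomorphic sections of $\cL_\chi$ satisfy it. Some
condition is needed, since we also show that Bott's Theorem is false for sheaf
cohomology as soon as $S$ is infinite.

The manifold $X(\cA)$ covers a component of the mapping space $C(S,X(\C))$, and
most of our work concerns $C(S,M)$ for an arbitrary simply connected compact
complex manifold $M$. We compute all its de Rham and Dolbeault groups of bounded
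type and obtain a Hodge decomposition if $M$ is K\"ahler (Theorem~\ref{main}).
For projective $M$ we show that every holomorphic vector bundle of bounded type on
a component is pulled back from some $M^n$ by evaluation in $n$ points
(Theorem~\ref{gaga}). Thus the evaluation phenomenon of \cite{NS11} depends
neither on homogeneity nor on the existence of holomorphic sections. If $M$ is,
for instance, a Fano manifold, all these bundles have finite dimensional
cohomology, as on a compact manifold.

The paper is organized as follows. Section~\ref{sec:2} contains the definitions.
Section~\ref{sec:3} is purely finite dimensional. Its main result,
Theorem~\ref{homotopy}, provides homotopy operators for $d$ and $\db$ on the
powers $M^N$ of a compact manifold, with estimates that do not depend on $N$. The
idea is to join the identity to the harmonic projection of $M$ through chain maps
that act on functions as Markov operators, because such maps have well behaved
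tensor powers. The cohomological theorems are stated in Section~\ref{sec:4}. We
prove them in Section~\ref{sec:5} by extending forms from $C(S,M)$ to a space in
which the finite powers of $M$ are dense. Section~\ref{sec:6} treats vector
bundles and Section~\ref{sec:7} sheaf cohomology.

The closest earlier work on $C(S,M)$ is Lempert's paper \cite{Le23}. Following
Aron and Berner (\cite{AB78}), he continues bounded holomorphic functions to a
space of Borel maps and derives monodromy and Liouville theorems. The idea of
passing to discontinuous maps is thus due to him, and
Proposition~\ref{extension} is a counterpart for smooth forms. In place of power
series we use a lemma of H\'ajek (\cite{Ha98}). For extensions of smooth maps to
biduals see also \cite{CHL13}. Constancy of holomorphic functions on related
manifolds was proved in \cite{DM98} and \cite{LS07}.

In positive degrees, Bott's Theorem is known for direct limit groups
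(\cite{NRW01}, \cite{DPW02}), and infinite dimensional projective spaces are
treated in \cite{Le98}. Lempert and Zhang computed $H^{0,1}$ for the $C^k$-loops,
$k\geq1$, and the Sobolev loops in the Riemann sphere (\cite{LZ04}). That group is
infinite dimensional and is built from derivatives of the loops. Our results
concern continuous maps only.

\section{Preliminaries}\label{sec:2}

Throughout, $S$ is a non-empty compact Hausdorff space and $\cA=C(S)$. A smooth
map between Banach spaces is of {\it bounded type} if it and all its derivatives
are bounded on bounded sets. We freely use two consequences of Taylor's formula,
as well as their local versions. If a family of scalar functions obeys such bounds
uniformly, then its pointwise limit along an ultrafilter is smooth, obeys the same
bounds, and may be differentiated under the limit. A function on a dense subspace
which is smooth on finite dimensional subspaces and obeys such bounds extends to a
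smooth function with the same bounds.

Let $M\subseteq\R^m$ be a compact connected manifold. We write $\theta(y)$ for the
orthogonal projection onto $T_yM$, and $R$ for the nearest point retraction onto
$M$, which is smooth on some $2\eps_0$-neighborhood. The Banach manifold $C(S,M)$
carries the Finsler norm $\|v\|=\sup_s|v(s)|$, and it is complex if $M$ is. A {\it
mapping manifold over $M$} is a connected covering $X$ of a component of $C(S,M)$,
endowed with the length metric. It has evaluation maps $\ev_s\colon X\to M$. For
$x\in X$ let $\kappa_x$ be the lift of $v\mapsto R\circ(x+v)$ with
$\kappa_x(0)=x$, defined on the $\eps_0$-ball of $C(S,\R^m)$.

\begin{defn}
For a smooth complex valued $q$-form $\omega$ on $X$ put
$$|\omega|_k(x):=\max_{j\le k}\|D^j(\kappa_x^*\omega)(0)\|,\qquad
\|\omega\|_k:=\sup_{x\in X}|\omega|_k(x),$$
where the inner norm is that of a $(j+q)$-linear form on $C(S,\R^m)$. We say that
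$\omega$ is of {\it bounded type} if each $|\omega|_k$ is bounded on bounded sets.
Functions of bounded type on $X\times C(S,\R^j)$ are defined in the same way.
\end{defn}

By the chain rule this notion does not depend on the embedding of $M$. The forms
of bounded type constitute an algebra $\Omega_b(X)$ which is stable under $d$ and,
for complex $M$, under the decomposition into bidegrees. Its de Rham and Dolbeault
groups are denoted $H^k_b(X)$ and $H_b^{p,q}(X)$.

\begin{defn}
Let $M$ be complex. A {\it holomorphic vector bundle of bounded type} on $X$ is a
pair $\cE=(e,A)$ of matrices $e=e^2\in M_l(\Omega_b^0(X))$ and
$A=eAe\in M_l(\Omega_b^{0,1}(X))$ such that $\db_\cE:=e\db+A$ has square zero on
$e\,\Omega_b^{0,\bullet}(X)^l$. The cohomology of this complex is
$H_b^q(X,\cE)$. A morphism $(e,A)\to(e',A')$ is a matrix $\varphi=e'\varphi e$
over $\Omega_b^0(X)$ which intertwines the two operators, i.e.,
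\begin{equation}\label{morphism}
\db\varphi=(\db e'-A')\varphi+\varphi(\db e+A).
\end{equation}
\end{defn}

A holomorphic vector bundle $E$ on $M^n$ is a smooth direct summand of a trivial
bundle. Hence its pullback by $\ev=(\ev_{s_1},\dots,\ev_{s_n})$ is a bundle of
bounded type, well defined up to isomorphism.

A form $\alpha$ on $M$ defines, by pointwise evaluation, an $\cA$-valued form on
$X$. For a bounded $r$-linear form $\mu$ on $\cA$, we write
$\mu[\alpha_1,\dots,\alpha_r]\in\Omega_b(X)$ for the exterior product of these
$\cA$-valued forms with respect to $\mu$. For instance,
$\mu(a_1,\dots,a_r)=\prod a_j(s_j)$ yields
$\ev_{s_1}^*\alpha_1\wedge\dots\wedge\ev_{s_r}^*\alpha_r$. The operators $d$ and
$\db$ act on these forms by the Leibniz rule.

For flag manifolds we follow the conventions of \cite{NS11}. Thus $\fp$ contains a
Cartan subalgebra $\fh$ and the negative root spaces, $G:=G(\C)$, $P:=P(\C)$, and
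sections of $\cL_\chi$ are functions on $G(\cA)$ with $f(gp)=\chi(p)^{-1}f(g)$.
The group $G(\cA)$ is the universal covering of $C(S,G)_0$. Its orbit through the
base point of $C(S,G/P)$ is a component, and the stabilizer has identity component
$P(\cA)$. Therefore $X(\cA)$ is a simply connected mapping manifold over $G/P$.

Let $K\subseteq G$ be a compact real form whose Lie algebra contains the elements
$i\check\alpha$, where $\check\alpha$ runs through the coroots. It is simply
connected. The universal covering group $K(\cA)$ of $C(S,K)_0$ is a mapping
manifold over $K$, and it maps to $G(\cA)$. The pullback of $\cL_\chi$ under
$\pi_K\colon K(\cA)\to X(\cA)$ is canonically trivial. An $\cL_\chi$-valued form
$\omega$ thus defines a scalar form $\omega^K$ on $K(\cA)$, and we say that
$\omega$ is of {\it bounded type} if $\omega^K$ is. We shall see in
Section~\ref{sec:flag} that $\db$ and $G(\cA)$ preserve this condition. The
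cohomology of the $(0,q)$-forms of bounded type is denoted
$H_b^q(X(\cA),\cL_\chi)$.

\section{Homotopy formulas on powers of a compact manifold}\label{sec:3}

In this section $M$ is any compact connected manifold, and $\sd$ is either $d$ or,
if $M$ is complex, $\db$. In the second case chain maps preserve bidegrees and
homotopies have bidegree $(0,-1)$. We put $[\sd,h]:=\sd h+h\sd$. The norms
$\|\cdot\|_k$ on $M^N$ are those of $C(\{1,\dots,N\},M)$. A family of operators on
the spaces $\Omega(M^N)$ is called {\it uniform} if for all $k,q$ there are $C,l$,
the same for all members of the family, with $\|T\omega\|_k\le C\|\omega\|_l$ for
all $q$-forms $\omega$.

By a {\it current} we mean a continuous functional on $\Omega(M)$ which vanishes
outside one degree. Measures are currents of degree $0$. Let $\gamma$ be a word in
the operators $\partial_1,\dots,\partial_m,\iota_1,\dots,\iota_m$ of
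differentiation along, and contraction with, the coordinate fields of $\R^m$.
These operators commute in the graded sense. For $x\in M$ put
$$\delta_x^\gamma(\omega):=\delta_x(\gamma R^*\omega),\qquad
|\omega|_k'(x):=\sum_{1\le|\gamma|\le k}|\delta_x^\gamma(\omega)|.$$
The empty word is omitted, so that $|1|'_k=0$. A current $u$ is {\it
$(C,k)$-dominated} by a probability measure $\nu$ if
$|u(\omega)|\le C\int|\omega|_k'\,d\nu$ for all $\omega$.

Let $\nu=(\nu_i)_{i\le N}$ be a family of probability measures, and let each of
$u^1,\dots,u^r$ be a family of $N$ currents of a common degree. We define a current
on $M^N$ by
$$\langle u^1,\dots,u^r\mid\nu\rangle:=\sum_{i_1,\dots,i_r\ \rm distinct}
u^1_{i_1}\otimes\dots\otimes u^r_{i_r}\otimes
\bigotimes_{i\ne i_1,\dots,i_r}\nu_i .$$
Here a current with lower index $i$ acts on the $i$th factor, and in each summand
the factors are ordered as written. For $x\in M^N$ and $a\in\C^N$ we abbreviate
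$\delta_x:=(\delta_{x_i})$ and $a\delta_x^\gamma:=(a_i\delta_{x_i}^\gamma)$.

\begin{lemma}\label{bracket}
The following hold for $q$-forms $\omega$ on $M^N$, with constants $C$ independent
of $N$.

{\rm(a)} $|\omega|_k(x)\le C\sup|\langle a^1\delta_x^{\gamma_1},\dots,
a^r\delta_x^{\gamma_r}\mid\delta_x\rangle\omega|$, where the supremum is over
$r\ge0$, non-empty words $\gamma_j$ of total length at most $k+q$, and
$\|a^j\|_\infty\le1$.

{\rm(b)} If $u^j_i$ is $(C_j,k)$-dominated by $\nu_i$ for all $i,j$, then
$$|\langle u^1,\dots,u^r\mid\nu\rangle\omega|\le C\,C_1\cdots C_r\|\omega\|_{rk}.$$
\end{lemma}

\begin{proof}
(a) A derivative of $\kappa_x^*\omega$ at $0$, evaluated on vectors of norm at most
$1$, is obtained by applying at most $k+q$ operators $\partial_v$ or $\iota_v$.
Write each of them as a sum over the $N$ factors and expand. The terms with a given
pattern of coincidences among the indices form a bracket whose entries are
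combinations of the $\delta_{x_i}^\gamma$, $\gamma$ non-empty, with bounded
coefficients. The number of patterns does not depend on $N$.

(b) We first bound the brackets in (a) for words of length at most $k$. For a word
$\gamma$, let $\gamma(a):=\sum_ia_i\gamma^{(i)}$, where $\gamma^{(i)}$ acts on the
$i$th copy of $\R^m$. Distribute the indices $1,\dots,N$ independently and
uniformly over $r$ sets $B_1,\dots,B_r$. Then
$$\sum_{i_1,\dots,i_r\ \rm distinct}a^1_{i_1}\gamma_1^{(i_1)}\cdots
a^r_{i_r}\gamma_r^{(i_r)}
=r^r\,{\mathbb E}\,\gamma_1(a^11_{B_1})\cdots\gamma_r(a^r1_{B_r}).$$
If $\gamma=Y_1\cdots Y_p$ with $p\ge1$ letters, and $\epsilon^2,\dots,\epsilon^p$
are independent and uniformly distributed in $\{\pm1\}^N$, then
\begin{equation}\label{signs}
\gamma(a)={\mathbb E}\,Y_1(a\epsilon^2\cdots\epsilon^p)Y_2(\epsilon^2)\cdots
Y_p(\epsilon^p).
\end{equation}
After splitting $a$ into real and imaginary parts, each factor is a derivative
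along, or a contraction with, a vector of norm at most $1$. Hence these brackets
are bounded by $(2r)^r|\omega|_{rk}(x)$.

In general, the Hahn--Banach Theorem in a finite power of $L^1(\nu_i)$ gives
$$u_i^j=\sum_{1\le|\gamma|\le k}\int a_i^{j\gamma}(y)\,\delta_y^\gamma\,d\nu_i(y),
\qquad|a_i^{j\gamma}|\le C_j .$$
So $\langle u^1,\dots,u^r\mid\nu\rangle$ is the integral, with respect to
$\bigotimes\nu_i$, of a sum of boundedly many brackets of the kind just estimated.
\end{proof}

\begin{defn}
A {\it Markov path} is a family $T_t=T_0+\int_0^t[\sd,h_\tau]\,d\tau$,
$0\le t\le1$, where $T_0$ is a continuous chain map on $\Omega(M)$ and $(h_t)$ is a
strongly continuous family of continuous operators of degree $-1$, such that:

(i) $\nu_x^t:=\delta_x\circ T_t$ is a probability measure for all $x$ and $t$.

(ii) For each non-empty word $\gamma$, the currents $\delta_x^\gamma\circ T_t$,
$\delta_x^\gamma\circ h_t$ and $\delta_x\circ h_t$ are dominated by $\nu_x^t$, with
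constants independent of $x$ and $t$.
\end{defn}

Let $I\subseteq\{1,\dots,N\}$ be a set of {\it marked} indices. For a chain map $T$
on $\Omega(M)$, let $T_I$ be the tensor product of the identity on the marked
factors and of $T$ on all others.

\begin{lemma}\label{path}
For a Markov path, put $\bT_t:=(T_t)_I$. Let $\bh_t$ be the sum over $i\notin I$ of
the graded tensor products obtained from $\bT_t$ by replacing its $i$th factor by
$h_t$. Then $\bT_1-\bT_0=[\sd,\int_0^1\bh_t\,dt]$, and the family of all $\bT_t$ and
$\bh_t$, as $N$, $I$ and $t$ vary, is uniform.
\end{lemma}

\begin{proof}
The formula is the Leibniz rule. Fix $x\in M^N$, and put $\nu_i:=\nu^t_{x_i}$ for
$i\notin I$ and $\nu_i:=\delta_{x_i}$ for $i\in I$. Consider a bracket as in
Lemma~\ref{bracket}(a). Its composition with $\bT_t$ is a bracket over $\nu$ with
entries $a_i^j\delta_{x_i}^{\gamma_j}\circ T_t$, where $T_t$ is read as $\id$ for
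marked $i$.

In its composition with $\bh_t$, the factor carrying $h_t$ is either one of
$i_1,\dots,i_r$ or a further one. We obtain a signed sum of $r+1$ brackets over
$\nu$. In $r$ of them, $T_t$ is replaced by $h_t$ in one entry. The last has the
additional entry $(\delta_{x_i}\circ h_t)_i$. Here $h_t$ is read as $0$ for marked
$i$. All entries are dominated by $\nu$, so Lemma~\ref{bracket}(b) applies.
\end{proof}

Fix a Riemannian, resp., hermitian metric whose volume measure $\vol$ has mass $1$,
and let $\Pi$ be the projection onto the $\sd$-harmonic forms. By Hodge theory,
$\id-\Pi=[\sd,h]$ for a continuous operator $h$. Harmonic functions are constant,
so that
$$\Pi\omega=\vol(\omega)\,1+\sum_bu_b(\omega)\alpha_b,$$
where $(\alpha_b)$ is any homogeneous basis of the harmonic forms of positive
degree. By the Sobolev and Poincar\'e inequalities, an equicontinuous family of
currents annihilating $1$ is dominated by $\vol$, with common constants.

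\begin{theorem}\label{homotopy}
{\rm(a)} For all $N$ and $I$ there is an operator $\bh_I$ on $\Omega(M^N)$ with
$$\id-\Pi_I=\sd\bh_I+\bh_I\sd,$$
such that the family of all $\Pi_I$ and $\bh_I$ is uniform. Both operators commute,
in the graded sense, with multiplication by forms pulled back from $M^I$.

{\rm(b)} For a $q$-form $\omega$ on $M^N$,
$$\Pi_\emptyset\omega=\sum_{r\le q}\frac1{r!}\sum_{\bb=(b_1,\dots,b_r)}
\mu^\bb[\alpha_{b_1},\dots,\alpha_{b_r}],$$
where the $r$-linear forms $\mu^\bb$ on $(\C^N,\|\cdot\|_\infty)$ satisfy
$\|\mu^\bb\|\le C\|\omega\|_l$, with $C,l$ independent of $N$. Their values on
distinct basis vectors are the K\"unneth coefficients of $\Pi_\emptyset\omega$.
\end{theorem}

\begin{proof}
(a) Let $n=\dim_\R M$. On the unit ball of $\R^n$ consider the probability measure
$\sigma=\frac12\delta_0+c|z|^{1/2-n}dz$. Its images $\sigma_t$ under $z\mapsto tz$
satisfy
\begin{equation}\label{scale}
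\delta_0\le2\sigma_t,\qquad\sigma_\tau\le(t/\tau)^{1/2}\sigma_t
\quad\mbox{for}\quad0<\tau\le t.
\end{equation}
Take a chart, holomorphic if $\sd=\db$, onto the ball of radius $3$, and a smooth
function $0\le\beta\le1$ with compact support in the unit ball. For a $1$-form,
resp., a $(0,1)$-form $\omega$ define
$$(h_t\omega)(x):=\lambda\int\omega_{x+t\beta(x)z}\big(\beta(x)z\big)\,d\sigma(z),$$
extended by $0$ outside the chart, with $\lambda=1$ for $d$ and $\lambda=2$ for
$\db$. Let $h_t$ vanish on forms of all other degrees, resp., bidegrees, and put
$T_0:=\id$. For a function $f$ we have
$$(h_t\sd f)(x)=\frac{d}{dt}\int f(x+t\beta(x)z)\,d\sigma(z).$$
For $\db$ this holds because $\sigma$ is invariant under $z\mapsto e^{i\phi}z$, so
that $\partial f$ and $\db f$ contribute equally to the right side. Hence
$\nu_x^t$ is the image of $\sigma_t$ under $z\mapsto x+\beta(x)z$, and it is
$\delta_x$ outside the chart.

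Differentiation under the integral shows that $\delta_x\circ h_\tau$,
$\delta_x^\gamma\circ h_\tau$ and $\delta_x^\gamma\circ[\sd,h_\tau]$ are dominated
by $\nu_x^\tau$, uniformly in $x$ and $\tau$. Note that the component of degree $0$
enters only through its derivatives. By \eqref{scale}, $\delta_x\le2\nu_x^t$ and
$\int_0^t\nu_x^\tau\,d\tau\le2\nu_x^t$, so that $\delta_x^\gamma\circ T_t$ is
dominated by $\nu_x^t$. We thus have a Markov path from $\id$ to an operator
$T^\beta$.

Choose finitely many charts and functions $\beta$ for which the sets $\{\beta=1\}$
cover $M$, and let $T'$ be the product of the $T^\beta$. Since
$T^\beta f\ge\frac12f$ for $f\ge0$, each measure $\delta_x\circ T'$ majorizes a
fixed multiple of $\vol$ on a ball of fixed radius around $x$. As $M$ is compact and
connected, some power $T$ of $T'$ satisfies $\delta_x\circ T\ge c'\vol$ for all $x$,
with $c'>0$.

Both $T$ and $\Pi$ are homotopic to $\id$, so $\Pi-T=[\sd,h']$ for a continuous
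$h'$. Then $T_t:=(1-t)T+t\Pi$ is a Markov path. Indeed $\nu_x^t\ge c'\vol$, and the
currents in (ii) are equicontinuous and annihilate $1$.

Now apply Lemma~\ref{path} to all these paths and compose the homotopies, using
$\id-\bT\bT'=(\id-\bT)+\bT(\id-\bT')$. The number of steps depends only on $M$, and
all operators involved act as the identity on the marked factors.

(b) Put $\mu^\bb(a^1,\dots,a^r):=\langle a^1u_{b_1},\dots,a^ru_{b_r}\mid\vol\rangle
\omega$ and apply Lemma~\ref{bracket}(b).
\end{proof}

\section{Cohomology of bounded type}\label{sec:4}

We call $\chi$ an {\it evaluation character} if
\begin{equation}\label{evchar}
\chi=\prod_{j=1}^n\xi_j\circ\ev_{s_j}
\end{equation}
for distinct points $s_j\in S$ and holomorphic characters $\xi_j$ of $P$, not
necessarily dominant. Let $\lambda_j\in\fh^*$ be the weight of $\xi_j$. We write
$\rho$ for half the sum of the positive roots and $V(\lambda)$ for the simple
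$G$-module of highest weight $\lambda$.

\begin{theorem}\label{bott}
Let $\cA=C(S)$ and let $\chi$ be a holomorphic character of $P(\cA)$. Then
$H_b^q(X(\cA),\cL_\chi)$ vanishes for all $q$, unless $\chi$ is of the form
\eqref{evchar} with all $\lambda_j+\rho$ regular. In that case let $w_j$ be the
element of the Weyl group for which $w_j(\lambda_j+\rho)$ is dominant. Then the
cohomology is concentrated in the degree $q=\sum_j\ell(w_j)$, where
$$H_b^q(X(\cA),\cL_\chi)\cong\bigotimes_{j=1}^n
\ev_{s_j}^*V\big(w_j(\lambda_j+\rho)-\rho\big).$$
This $G(\cA)$-module is irreducible. For every $\chi$, the group
$H_b^0(X(\cA),\cL_\chi)$ is the space of all holomorphic sections of $\cL_\chi$.
\end{theorem}

To treat other targets, we need a tensor power indexed by $S$. Let $H=\C\oplus H_+$
be a finite dimensional graded commutative algebra, with $H_+$ of positive degree.
Let ${\rm Mult}^r(\cA)$ be the space of bounded $r$-linear forms on $\cA$. We define
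$H^{\otimes S}$ as the quotient of
$\bigoplus_{r\ge0}{\rm Mult}^r(\cA)\otimes H_+^{\otimes r}$ by two kinds of
relations. The first is invariance under simultaneous permutation of the arguments
and the tensor factors, with the Koszul sign. The second is
\begin{equation}\label{relation}
\mu'\otimes\alpha_0\otimes\alpha_1\otimes\dots\otimes\alpha_r\sim
\mu\otimes\alpha_0\alpha_1\otimes\dots\otimes\alpha_r,
\end{equation}
where $\mu'(a_0,\dots,a_r)=\mu(a_0a_1,a_2,\dots,a_r)$. The forms
$\mu[\alpha_1,\dots,\alpha_r]$ satisfy both relations.

\begin{theorem}\label{main}
Let $X$ be a mapping manifold over a simply connected compact complex manifold $M$.

{\rm(a)} Assume that $H^q(M,\cO)=0$ for $q>0$. For distinct $s_1,\dots,s_n\in S$ and
any holomorphic vector bundle $E$ on $M^n$, the map
$$\ev^*\colon H^q(M^n,E)\to H_b^q(X,\ev^*E)$$
is an isomorphism for all $q$.

{\rm(b)} For every $M$, the forms $\mu[\alpha_1,\dots,\alpha_r]$ define isomorphisms
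$$H^\bullet(M,\C)^{\otimes S}\cong H_b^\bullet(X),\qquad
H^{\bullet,\bullet}(M)^{\otimes S}\cong H_b^{\bullet,\bullet}(X).$$

{\rm(c)} If $M$ is K\"ahler, then $H_b^k(X)\cong\bigoplus_{p+q=k}H_b^{p,q}(X)$, and
the summand $H_b^{p,q}(X)$ is represented by $d$-closed $(p,q)$-forms.
\end{theorem}

\begin{rem}
For finite $S$, part (b) is the K\"unneth formula. In general it shows that the
cohomology is the same for all components of $C(S,M)$ and all their coverings. For
flag manifolds it gives $H_b^{p,q}(X(\cA))=0$ for $p\ne q$, and it identifies
$H_b^{1,1}(X(\cA))$ with the space of $H^2(G/P,\C)$-valued Radon measures on $S$.
\end{rem}

\section{Proof of Theorems \ref{bott} and \ref{main}}\label{sec:5}

\subsection{Cutting the space $S$}

For a real Banach space $W$, let $\cF(S,W)$ be the algebra of functions of bounded
type on $C(S,W)$.

\begin{lemma}[H\'ajek]\label{hajek}
Let $g\in\cF(S,W)$, and let $(v_n)$ be a bounded sequence in $C(S,W)$ for which the
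sets $\{v_n\ne0\}$ are disjoint. Then $g(c+v_n)\to g(c)$ for every $c$.
\end{lemma}

\begin{proof}
By \cite[Lemma~6.27]{HJ14}, for all $L,\eps>0$ there is an $N$ with the following
property. If a real function $f$ on the unit ball of $\ell_\infty^N$ and its
derivative are $L$-Lipschitz, then $|f(e_j)-f(0)|<\eps$ for some basis vector $e_j$.
If the assertion were false, this would fail for the real or imaginary part of
$g(c+\sum_{j\le N}t_jv_{n_j})$, along a suitable subsequence.
\end{proof}

In the rest of this subsection, $\lim_n$ refers to a fixed free ultrafilter on $\N$.
Given $u\in C(S,\R)$, choose $\tau_n\in C(S,[0,1])$ with $\tau_n=0$ where
$u\le\frac1{n+1}$ and $\tau_n=1$ where $u\ge\frac1n$. Put
$Z_n:=\{\frac1{n+1}<u<\frac1n\}$. The next lemma belongs to the circle of ideas of
\cite{Ha98}.

\begin{lemma}\label{cut}
Let $g\in\cF(S,W)$ and $a,b\in C(S,W)$. If $(w_n)$ is bounded in $C(S,W)$ and $w_n$
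vanishes outside $Z_n$, then $\lim_ng(a+\tau_nb+w_n)=\lim_ng(a+\tau_nb)$.
\end{lemma}

\begin{proof}
We may assume that $g$ is real. The difference of the $n$th terms is then
$Dg(a+y_n)w_n$, where $y_n=\tau_nb+t_nw_n$ for some $t_n\in[0,1]$. The function
$\Gamma(c):=\lim_nDg(c+y_n)w_n$ belongs to $\cF(S,W)$, and we have to show that
$\Gamma(a)=0$.

For $n<n'$, the difference $y_{n'}-y_n$ vanishes outside
$\{\frac1{n'+1}<u<\frac1n\}$. Lemma~\ref{hajek} therefore implies
\begin{equation}\label{pairs}
\lim_n\lim_{n'}f\big(c\pm(y_{n'}-y_n)\big)=f(c)\quad\mbox{for}\quad f\in\cF(S,W).
\end{equation}
For $n_1<\dots<n_{2k-1}$ put $z:=a+y_{n_1}-y_{n_2}+\dots+y_{n_{2k-1}}$. By
disjointness of supports, $z$ and $\sum_{i\ \rm odd}w_{n_i}$ are bounded
independently of $k$ and the $n_i$. Hence
$$\Big|\sum_{i\ \rm odd}Dg(z)w_{n_i}\Big|\le C.$$
Apply $\lim_{n_1}\cdots\lim_{n_{2k-1}}$ to the $i$th term. The limits over the
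indices after $n_i$ remove the corresponding summands of $z$ in pairs, by
\eqref{pairs} for $f=Dg(\cdot)w_{n_i}$. The limit over $n_i$ then yields
$\Gamma(a+y_{n_1}-\dots-y_{n_{i-1}})$. The remaining limits turn this into
$\Gamma(a)$, by \eqref{pairs} for $f=\Gamma$. Thus $k|\Gamma(a)|\le C$ for all $k$.
\end{proof}

Fix $x_0\in C(S,\R^m)$. A {\it substitution} is a map
$\psi_*(c)(s)=\psi(x_0(s),c(s))$, where $\psi\colon\R^m\times W\to W'$ is of bounded
type. The same formula applies over any compact space that maps to $S$.

\begin{prop}\label{linear}
There exist a totally disconnected compact space $\tilde S$, a continuous surjection
$\tilde S\to S$, a point $\tilde s$ over each $s\in S$, and unital algebra
homomorphisms $\cF(S,W)\to\cF(\tilde S,W)$, $g\mapsto\tilde g$, such that:

{\rm(i)} $\tilde g$ extends $g$, and its derivatives obey the same bounds as those
of $g$ on each open ball around $0$.

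{\rm(ii)} The extension commutes with substitutions.

{\rm(iii)} If $g(c)=f(c(s))$, then $\tilde g(c)=f(c(\tilde s))$.

{\rm(iv)} The extension of $Dg\in\cF(S,W\times W)$ is $D\tilde g$.
\end{prop}

\begin{proof}
We first cut along one function $u$. Let $S':=\{u\le0\}\sqcup\{u\ge0\}$.
Restriction maps the open unit ball of $C(S,W)^2$, with the maximum norm, onto that
of $C(S',W)$. If $c$ is the restriction of $(a,a')$, put
$$g'(c):=\lim_ng\big((1-\tau_n)a+\tau_na'\big).$$
This is well defined: if $a$ vanishes on $\{u\le0\}$, then $(1-\tau_n)a\to0$
uniformly, and if $a'$ vanishes on $\{u\ge0\}$, then $\tau_na'=0$. The map
$g\mapsto g'$ is a homomorphism satisfying (i). It satisfies (iii) if $s$ is lifted
to the second piece exactly when $u(s)>0$. The functions
$$\psi_*\big((1-\tau_n)a+\tau_na'\big)\quad\mbox{and}\quad
(1-\tau_n)\psi_*a+\tau_n\psi_*a'$$
agree outside $Z_n$, so (ii) follows from Lemma~\ref{cut}.

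Now well-order $C(S,\R)$ and cut successively along the pullbacks of all its
elements. At a limit stage take the inverse limit of the spaces. The $W$-valued
functions from the earlier stages are dense there, so by (i) the extensions continue
uniquely and retain (i)--(iii). The final space is
$$\tilde S=\{(s,\epsilon)\in S\times\{\pm1\}^{C(S,\R)}\colon
\epsilon_uu(s)\ge0\mbox{ for all }u\}.$$
It is totally disconnected, because $\epsilon$ determines $s$. For (iv), apply (i)
and (ii) to the function $(c,w)\mapsto g(c+tw)-g(c)-tDg(c)w$, which is $O(t^2)$ on
bounded sets.
\end{proof}

\subsection{Extension of forms}

Let $X$ be a mapping manifold over a simply connected compact manifold $M$, not
necessarily complex. Let $x_0\in C(S,M)$ be the image of a base point. Put
$\tilde X:=C(\tilde S,M)$, and let $\iota\colon X\to\tilde X$ be the natural map.

By a {\it partition} we mean a finite partition $\cP$ of $\tilde S$ into non-empty
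clopen sets. The maps which are constant on its pieces form a submanifold
$M^\cP\subseteq\tilde X$. Every point, resp., loop in $\tilde X$ is a uniform limit
of points, resp., loops in these submanifolds. Hence $\tilde X$ is simply connected
and has finite diameter. In particular $\|\omega\|_k<\infty$ for
$\omega\in\Omega_b(\tilde X)$.

\begin{prop}\label{extension}
There are unital algebra homomorphisms $f\mapsto\tilde f$ from the functions of
bounded type on $X\times C(S,\R^j)$ to those on $\tilde X\times C(\tilde S,\R^j)$,
with $\tilde f(\iota x,v)=f(x,v)$. They commute with differentiation and with the
pointwise substitutions $(x,v)\mapsto(x,\psi(x,v))$, where
$\psi\colon M\times\R^j\to\R^{j'}$ is smooth. A function of $(x(s),v(s))$ is mapped
to the same function of $(x(\tilde s),v(\tilde s))$.
\end{prop}

Here the derivative in $x$ is regarded as the function
$f_1(x,v,w):=d_xf(x,v)(\theta(x)w)$, with $w\in C(S,\R^m)$.

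\begin{proof}
Extend $\theta$ to a compactly supported smooth matrix function on $\R^m$, and let
$W:=C([0,1],\R^m)$. For $(y,c)\in\R^m\times W$ put $\Psi(y,c):=\gamma(1)$, where
$\dot\gamma=\theta(\gamma)c$ and $\gamma(0)=y$. By Gronwall's inequality $\Psi$ is of
bounded type, and it maps $M\times W$ into $M$. The substitution $\Psi_*$ defines a
map $\tilde\Phi\colon C(\tilde S,W)\to\tilde X$, and it lifts to a map
$\Phi\colon C(S,W)\to X$ sending $0$ to the base point. Both preserve bounded sets.
Both are surjective, since they send the derivative of a $C^1$-path starting at the
base point to its end point.

The fibers of $\tilde\Phi$ are connected by piecewise smooth paths. Indeed, if $c$
produces the path $\gamma$ in $\tilde X$, then the segment from $c$ to $\dot\gamma$
lies in a fiber. Two $C^1$-paths with the same end points are homotopic, so they are
linked by a finite chain of such paths in which neighbors $\gamma,\gamma'$ are
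uniformly close. Neighbors are joined by $R((1-\tau)\gamma+\tau\gamma')$,
$0\le\tau\le1$.

Put $g(c,v):=f(\Phi(c),v)$ and $g_1(c,v,w):=f_1(\Phi(c),v,w)$. The identities
$$D_cg(c,v)c'=g_1\big(c,v,D\Psi_*(c)c'\big),\qquad g_1(c,v,0)=0$$
involve only derivatives and substitutions. By Proposition~\ref{linear} they also
hold for $\tilde g$ and $\tilde g_1$. Hence $\tilde g$ is constant on the fibers of
$\tilde\Phi$, and we may define $\tilde f(\tilde\Phi(c),v):=\tilde g(c,v)$.

Join $x_0$ to $y\in\tilde X$ by a $C^1$-path $\gamma$ whose speed is bounded
independently of $y$. The map $\sigma_y(w):=\frac d{dt}R(\gamma(t)+tw)$ satisfies
$\tilde\Phi\circ\sigma_y=\kappa_y$, and it is bounded together with its derivatives,
independently of $y$. So $\tilde f$ is smooth and of bounded type. The first
identity above shows that its derivative in $x$ is $\tilde f_1$. The other
assertions follow from Proposition~\ref{linear}, since $\psi(x,v)$ corresponds to
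the substitution $\psi(\Psi(x_0,c),v)$, for any smooth extension of $\psi$.
\end{proof}

We regard a $q$-form as the function $\omega_x(\theta(x)v_1,\dots,\theta(x)v_q)$.
Multilinearity, skew symmetry, invariance under $v_i\mapsto\theta(x)v_i$ and the
bidegree are expressed by identities between substitutions. Exterior products and
derivatives are built from products, derivatives and substitutions. We therefore
obtain a homomorphism of differential algebras
$$\Omega_b(X)\to\Omega_b(\tilde X),\quad\omega\mapsto\tilde\omega,
\qquad\iota^*\tilde\omega=\omega,$$
which preserves bidegrees and maps $\ev_s^*\alpha$ to $\ev_{\tilde s}^*\alpha$. A
bounded multilinear form $\mu$ on $\cA$ is a function independent of $x$. Its
extension $\tilde\mu$ is a bounded multilinear form on $C(\tilde S)$, and
$\mu[\alpha_1,\dots,\alpha_r]$ extends to $\tilde\mu[\alpha_1,\dots,\alpha_r]$. We
put $\omega_\cP:=\tilde\omega|_{M^\cP}$, so that
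$\|\omega_\cP\|_k\le\|\tilde\omega\|_k$.

\subsection{Mapping manifolds}

Fix an ultrafilter $\cU$ on the set of partitions which contains the set of
refinements of each partition. Let $\beta_\cP\in\Omega^q(M^\cP)$ be given for all
sufficiently fine $\cP$, with $\sup_\cP\|\beta_\cP\|_k<\infty$ for each $k$. For
fixed $\cQ$, the restrictions $\beta_\cP|_{M^\cQ}$ converge along $\cU$ in the
$C^\infty$-topology, by Ascoli's Theorem. The limits are compatible and obey the same
bounds. By density they define a form $\Lim\beta_\cP\in\Omega_b^q(\tilde X)$. The
operation $\Lim$ commutes with $d$, with $\db$, and with multiplication by elements
of $\Omega_b(\tilde X)$. Moreover $\Lim\omega_\cP=\tilde\omega$.

\begin{proof}[Proof of Theorem \ref{main}]
(a) Represent $E$ by a pair $(e,A)$ on $M^n$. In a partition which separates the
points $\tilde s_j$, mark the pieces containing them, so that $M^I=M^n$. The
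operators of Theorem~\ref{homotopy} for $\db$ commute with $e$ and $A$ in the graded
sense. On $\ev^*E$-valued forms we therefore have
$\id-\Pi_I=\db_E\bh_I+\bh_I\db_E$.

By assumption $\Pi$ annihilates $(0,q)$-forms for $q>0$. So, if $\omega$ is an
$\ev^*E$-valued $(0,q)$-form of bounded type, then $\Pi_I\omega_\cP=\ev^*\beta_\cP$
for a bounded family $\beta_\cP\in\Omega^{0,q}(M^n,E)$. Put
$$\Lambda\omega:=\lim_\cU\beta_\cP,\qquad\bh\omega:=\iota^*\Lim\bh_I\omega_\cP .$$
Then $\Lambda$ is a chain map with $\Lambda\circ\ev^*=\id$ and
$\id-\ev^*\circ\Lambda=\db_E\bh+\bh\db_E$.

(b) Let $\sd$ be $d$ or $\db$, and let $\omega\in\Omega_b(X)$ be $\sd$-closed. As in
(a), it is cohomologous to $\iota^*\Lim\Pi_\emptyset\omega_\cP$. The forms
$\mu_\cP^\bb$ which Theorem~\ref{homotopy}(b) attaches to $\omega_\cP$ are uniformly
bounded. On locally constant functions they converge along $\cU$, and the limits
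extend to bounded forms $\mu^\bb$ on $C(\tilde S)$. Thus $\omega$ is cohomologous to
$\sum\frac1{r!}(\mu^\bb|_\cA)[\alpha_{b_1},\dots,\alpha_{b_r}]$. This proves
surjectivity.

Suppose that the kernel has a non-zero element. Represent it as
$\sum_{r\le n}\sum_\bb\mu^\bb\otimes\alpha_{b_1}\otimes\dots\otimes\alpha_{b_r}$,
with $n$ minimal and the part of length $n$ graded symmetric. The corresponding form
$\omega$ is exact in $\Omega_b(X)$, so every $\omega_\cP$ is exact. For distinct
$Q_1,\dots,Q_n\in\cP$, its K\"unneth coefficient with $\alpha_{b_j}$ in the factor
$Q_j$ is $n!\,\tilde\mu^\bb(1_{Q_1},\dots,1_{Q_n})$. Hence each
$\tilde\mu=\tilde\mu^\bb$ of length $n$ vanishes on disjoint clopen sets.

Let $\pi$ be a decomposition of $\{1,\dots,n\}$ into blocks $B_1,\dots,B_r$, and
write $\pi(i)=j$ for $i\in B_j$. On locally constant functions put
$$\mu_\pi(f_1,\dots,f_r):=\lim_\cU\sum_{Q_1,\dots,Q_r\in\cP}f_1(Q_1)\cdots f_r(Q_r)\,
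\tilde\mu(1_{Q_{\pi(1)}},\dots,1_{Q_{\pi(n)}}).$$
Averaging over signs as in \eqref{signs} gives $\|\mu_\pi\|\le\|\tilde\mu\|$. By
inclusion and exclusion, the sum over all $n$-tuples with some coincidence is an
integral combination of the sums over the tuples that are constant on the blocks of
$\pi$, where $\pi$ has fewer than $n$ blocks. The coefficients $m_\pi$ do not depend
on $\cP$. Thus
$$\tilde\mu(a_1,\dots,a_n)=\sum_{\pi\colon r<n}m_\pi\,
\mu_\pi\Big(\prod_{i\in B_1}a_i,\dots,\prod_{i\in B_r}a_i\Big),$$
first for locally constant $a_i$ and then, by continuity, for $a_i\in\cA$. By
\eqref{relation}, all terms of length $n$ are equivalent to sums of shorter ones,
or vanish if $n\le1$. This is a contradiction.

(c) The Hodge decomposition of $M$ is an isomorphism of algebras, and both sides are
represented by $d$-closed forms of pure type. Now apply (b).
\end{proof}

\subsection{Flag manifolds}\label{sec:flag}

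\begin{proof}[Proof of Theorem \ref{bott}]
We first show that $\chi$ is an evaluation character whenever there is a non-zero
$\cL_\chi$-valued form $\omega$ of bounded type. Let $\alpha$ be a simple root, put
$z:=2\pi i\check\alpha$, and let $\mu(a):=d\chi(\check\alpha\otimes a)$. For real
$a\in\cA$, the left invariant field $az$ on $K(\cA)$ is tangent to the fibers of
$\pi_K$. The equivariance of $\omega^K$ gives
$$i_{az}\omega^K=0,\qquad i_{az}d\omega^K=-2\pi i\,\mu(a)\,\omega^K.$$
These are identities between substitutions, with $a$ as one of the variables. Since
$K$ is simply connected, Proposition~\ref{extension} shows that they hold on
$C(\tilde S,K)$ for the extensions of $\omega^K$ and $\mu$, and for all real
$a\in C(\tilde S)$.

If $Q\subseteq\tilde S$ is clopen, the flow of $1_Qz$ has period $1$, and at time
$t$ it multiplies the extended form by $e^{-2\pi it\tilde\mu(1_Q)}$. Hence
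$\tilde\mu(1_Q)\in\Z$. Each $t\in\tilde S$ has a clopen neighborhood $V$ with
$|\tilde\mu|(V\setminus\{t\})<1$. The Radon measure $\tilde\mu$ then vanishes on all
compact open subsets of $V\setminus\{t\}$, and hence on $V\setminus\{t\}$. So
$\tilde\mu$, and with it $\mu$, is a finite integral combination of point masses.
Now $d\chi$ vanishes on $[\fp,\fp]\otimes\cA$. A complement of $[\fp,\fp]$ in $\fp$
is spanned by simple coroots, on which the characters of $P$ take arbitrary integer
values. Thus $\chi$ has the form \eqref{evchar}. For all other characters the
complex is zero.

Now let $\chi$ be as in \eqref{evchar} and $M=G/P$. Then $\cL_\chi=\ev^*E$, where
$E=\cL_{\xi_1}\boxtimes\dots\boxtimes\cL_{\xi_n}$, and we claim that the two notions
of bounded type agree. Realize $E$ in a trivial bundle. Its canonical trivialization
over $K^n$ becomes a smooth nowhere vanishing vector function $\sigma$, and
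$\pi_K^*\omega=(\sigma\circ\ev)\,\omega^K$. So $\omega^K$ is of bounded type if and
only if $\pi_K^*\omega$ is. This holds if $\omega$ is of bounded type. For the
converse, lift paths pointwise by a connection on $K\to M$. This shows that each
bounded subset of $X(\cA)$ is the image of a bounded set. It also lifts each
$\kappa_x$, through any point over $x$, to a map with uniformly bounded derivatives.
The claim follows.

The elements of $G(\cA)$ act pointwise through compact subsets of $G$, so they
preserve bounded type. As $M$ is simply connected and $H^q(M,\cO)=0$ for $q>0$,
Theorem~\ref{main}(a) gives $H_b^q(X(\cA),\cL_\chi)\cong H^q(M^n,E)$. This
isomorphism is equivariant for the surjective homomorphism $G(\cA)\to G^n$. Bott's
Theorem for $G^n$ (\cite{Bo57}) says that $H^\bullet(M^n,E)$ vanishes if some
$\lambda_j+\rho$ is singular, and is otherwise the asserted simple module in the
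asserted degree.

Finally, the holomorphic sections of any $\cL_\chi$ form a Banach space on which
$G(\cA)$ acts by a norm continuous holomorphic representation $\pi$, and evaluation
in the identity is continuous (\cite{MNS10}). Each section is a matrix coefficient,
$f(g)=(\pi(g)^{-1}f)(1)$. Since $\|\pi(g)^{-1}\|$ grows at most exponentially along
paths in $K(\cA)$, the section is of bounded type.
\end{proof}

\section{The case of projective manifolds}\label{sec:6}

In this section $M$ is a simply connected projective manifold, so that
$H^1(M,\cO)=0$. We begin with two finite dimensional lemmas. Part (a) of the first
is standard deformation theory, and part (b) uses the theta divisor as in
\cite{Fa93}.

\begin{lemma}\label{descent}
{\rm(a)} For each constant idempotent $e_0$ there are $k$ and $\eps>0$ such that
every holomorphic bundle $(e,A)$ on $M$ with $\|e-e_0\|_k+\|A\|_k\le\eps$ is
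trivial.

{\rm(b)} Let $Y$ be a connected projective manifold and $E$ a holomorphic vector
bundle on $Y\times M$. Assume that the real classes $\ch_1(E)$ and $\ch_2(E)$ come
from $Y$ and that $E$ is trivial on one fiber $\{y_0\}\times M$. Then $E$ is a
pullback from $Y$.
\end{lemma}

\begin{proof}
(a) Multiplication by $e$ identifies the images of $e_0$ and $e$. The bundle becomes
a trivial smooth bundle with an operator $\db+B$, where $\db B+B\wedge B=0$ and $B$
is small in a Sobolev norm of high order. On $(0,1)$-forms, $\id=\db h+h\db$ for the
Hodge homotopy $h$, which has order $-1$. The Neumann series yields a smooth
invertible solution of $\varphi=1-h(B\varphi)$. Then $\zeta:=\db\varphi+B\varphi$
satisfies $\zeta=h\db(B\varphi)=-h(B\wedge\zeta)$, so that $\zeta=0$.

(b) Let $C\to M$ be a map from a smooth projective curve of genus $g$, and let
$\Theta$ be a line bundle of degree $g-1$ on $C$ without cohomology. Let $F$ be the
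pullback of $E$ to $Y\times C$, tensored with $\Theta$. The derived direct image of
$F$ on $Y$ is represented by a map $F^0\to F^1$ of vector bundles. Since
$\ch(\Theta){\rm td}(C)=1$, the Grothendieck--Riemann--Roch formula shows that $F^0$
and $F^1$ have the same rank and the same real first Chern class. The determinant of
the map does not vanish at $y_0$. Its divisor is homologically trivial, hence empty.

Therefore $H^0(C,E_y\otimes\Theta)=0$ for all $y\in Y$. By Riemann--Roch, the
pullback of $E_y$ to $C$ has no line subbundle of positive degree. As $C\to M$ was
arbitrary, $E_y^*$ is nef. The same argument applies to $E^*$, so that $E_y$ is
numerically flat. By \cite[Thm.~1.18]{DPS94}, a numerically flat bundle on a compact
K\"ahler manifold has a filtration by subbundles with hermitian flat quotients.
Since $\pi_1(M)$ and $H^1(M,\cO)$ vanish, every $E_y$ is trivial. Hence $E$ is the
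pullback of its direct image on $Y$.
\end{proof}

\begin{lemma}\label{cauchy}
Let $\varphi\colon M^N\to\C^l$ be a smooth solution of $\db\varphi=B\varphi$. Then
$\|\varphi\|_k\le C\|\varphi\|_0$, where $C$ depends on $M$, $k$, $l$ and on bounds
for finitely many norms $\|B\|_j$, but not on $N$.
\end{lemma}

\begin{proof}
A finite holomorphic atlas of $M$ yields, around each point of $M^N$, a product
chart onto a ball of fixed radius in the maximum norm. The transitions to the maps
$\kappa_x$ have derivatives bounded independently of $N$. In such a chart, the
derivative along $k$ unit vectors $v_j$ is computed on the slice
$(\zeta_j)\mapsto\sum\zeta_jv_j$, which is defined on a fixed polydisc in $\C^k$.
There the interior elliptic estimates apply.
\end{proof}

\begin{theorem}\label{gaga}
Let $X$ be a mapping manifold over a simply connected projective manifold $M$, and
let $\cE$ be a holomorphic vector bundle of bounded type on $X$. Then there are
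distinct points $s_1,\dots,s_n\in S$ and a holomorphic, hence algebraic, vector
bundle $E$ on $M^n$ such that $\cE\cong\ev^*E$ as bundles of bounded type.
\end{theorem}

\begin{proof}
By Proposition~\ref{extension}, $\cE$ extends to a bundle $(e,A)$ on $\tilde X$. Let
$\cE_\cP$ be its restriction to $M^\cP$. Fix $o\in M$. For a clopen set
$Q\subseteq\tilde S$, let $i_Q\colon M\to\tilde X$ send $y$ to the map which is $y$
on $Q$ and $o$ elsewhere. We call $Q$ {\it small} if $i_Q^*(e,A)$ satisfies the
inequality in Lemma~\ref{descent}(a) for $e_0=e(o)$.

{\it Step 1: Small sets.} In a disjoint sequence $(Q_n)$, almost all sets are small.
To see this, let $\gamma\colon\R\to M$ be smooth with $\gamma(0)=o$ and
$\gamma(1)=y$, and let $v\in\R^m$. Apply Lemma~\ref{hajek} on $C(\tilde S,\R)$ to the
functions
$$a\mapsto e(\gamma\circ a),\qquad
a\mapsto A_{\gamma\circ a}\big(a\,\theta(\gamma\circ a)v\big).$$
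It shows that $i_{Q_n}^*(e,A)\to(e_0,0)$ pointwise. The sequence is bounded in
$C^\infty$, so it converges in $C^\infty$.

It follows that each $t\in\tilde S$ has a clopen neighborhood whose clopen subsets
avoiding $t$ are small. Otherwise we could choose inductively a disjoint sequence of
sets that are not small. By compactness there is a finite set $I\subseteq\tilde S$
such that, in every sufficiently fine partition, all pieces avoiding $I$ are small.

{\it Step 2: Chern classes.} The integral classes $\ch_1(\cE_\cP)$ and
$2\ch_2(\cE_\cP)$ are represented by constant multiples of the forms
${\rm tr}(e(de)^2)$ and ${\rm tr}(e(de)^4)$, which are of bounded type. Apply
Theorem~\ref{homotopy}(b) for $d$, with a basis of the integral cohomology of $M$
modulo torsion. The K\"unneth coefficients are integers. Evaluating $\mu^\bb$ on
independent random signs shows that the sum of the squares of its coefficients is at
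most $\|\mu^\bb\|^2$. So the number of pieces of $\cP$ which occur in a non-zero
coefficient is bounded independently of $\cP$.

If $\cP'$ refines $\cP$, then each occurring piece of $\cP$ contains an occurring
piece of $\cP'$. Once their number is maximal, the occurring pieces therefore shrink
to finitely many points, which we add to $I$. After enlarging $I$ again, we find a
partition $\cP_0$ with exactly one point of $I$ in each piece, such that all
refinements $\cP$ of $\cP_0$ have the following property.

\smallskip
$(*)$ {\it The classes $\ch_1$ and $\ch_2$ are pullbacks under
$\ev\colon M^\cP\to M^I$. On each unmarked coordinate axis through $(o,\dots,o)$,
the inequality of Lemma~\ref{descent}{\rm(a)} holds.}
\smallskip

{\it Step 3: Descent.} A bundle satisfying $(*)$ is a pullback from $M^I$, as we see
by applying Lemma~\ref{descent} to one unmarked factor after the other. The
submanifold $M^{\cP_0}\cong M^I$ is a section of $\ev$. Morphisms between pullbacks
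are pullbacks, so they are determined by their restrictions to this section. With
$E:=\cE_{\cP_0}$, we thus obtain unique isomorphisms
$\varphi_\cP\colon\ev^*E\to\cE_\cP$ which are the identity on $M^{\cP_0}$. They are
compatible with refinement.

{\it Step 4: Bounds.} By \eqref{morphism} and Lemma~\ref{cauchy}, we have
$\|\varphi_\cP\|_k\le C_k\|\varphi_\cP\|_0$. The case $k=1$ provides a finite subset
of $M$, independent of $\cP$, such that $|\varphi_\cP|$ is at least half its maximum
at some point with all coordinates in this subset. That point lies in $M^\cQ$ for a
partition $\cQ$ between $\cP_0$ and $\cP$ with a bounded number of pieces. It
therefore suffices to bound $\|\varphi_\cQ\|_0$ for such $\cQ$.

Suppose that $\|\varphi_{\cQ_j}\|_0\to\infty$. Passing to a subsequence, we may
identify all $M^{\cQ_j}$ with one manifold $M^N$, compatibly with $\ev$ and its
section. We may also assume that the pairs $\cE_{\cQ_j}$ and the matrices
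$\varphi_{\cQ_j}/\|\varphi_{\cQ_j}\|_0$ converge in $C^\infty$. The limit bundle
satisfies $(*)$, so it is a pullback. The limit matrix is a non-zero morphism from
$\ev^*E$ to this bundle which vanishes on the section. This contradicts Step~3.

The same argument bounds the inverses of the $\varphi_\cP$. Hence $\Lim\varphi_\cP$
is an isomorphism of bounded type on $\tilde X$, and we pull it back by $\iota$. On
$X$, evaluation in a point of $I$ is evaluation in its image in $S$. If some of these
images coincide, we restrict $E$ to the corresponding diagonal.
\end{proof}

Together with Theorem~\ref{main}(a), this gives a finiteness theorem. It applies in
particular to all Fano manifolds and all rationally connected manifolds.

\begin{cor}
If, in addition, $H^q(M,\cO)=0$ for $q>0$, then $\bigoplus_qH_b^q(X,\cE)$ is finite
dimensional for every holomorphic vector bundle $\cE$ of bounded type on $X$.
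\end{cor}

\section{Non-vanishing of sheaf cohomology}\label{sec:7}

Theorem~\ref{bott} implies that $H_b^q(X(\cA),\cO)=0$ for $q>0$. This does not extend
to all commutative Banach algebras. For the dual numbers and $\g={\mathfrak{sl}}_2(\C)$,
the manifold $X(\cA)$ is the tangent bundle of ${\mathbb P}^1$, and its first
cohomology contains $\bigoplus_{k\ge1}H^1({\mathbb P}^1,\cO(-2k))$. We conclude by
showing that, for $C^*$-algebras, cohomology of bounded type cannot be replaced by
sheaf cohomology.

\begin{prop}
Let $\cA=C(S)$ be infinite dimensional and $P\ne G$. If $S$ is not totally
disconnected, then $H^1(X(\cA),\cO)\ne0$. If it is, then $H^2(X(\cA),\cO)\ne0$.
\end{prop}

\begin{proof}
Write $X=X(\cA)$ and $M=G/P$. Suppose first that $s\ne t$ lie in the same component
of $S$. For a non-trivial dominant character $\xi$ of $P$, let
$\cL:=\ev_s^*\cL_\xi\otimes\ev_t^*\cL_\xi^{-1}$. On any $2$-sphere in $X$, the degree
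of $\ev_{s'}^*\cL_\xi$ is locally constant in $s'$. Since $X$ is simply connected,
this gives $c_1(\cL)=0$. By Theorem~\ref{bott}, $\cL$ has no non-zero holomorphic
section, so it is not trivial. The exponential sequence now yields $H^1(X,\cO)\ne0$.

Now let $S$ be totally disconnected, so that $X=C(S,M)$. Choose a smooth rational
curve $C\subseteq M$ through $o$, and define $i_Q\colon C\to X$ as in the proof of
Theorem~\ref{gaga}. For a sequence of disjoint non-empty clopen sets $Q_n$, the
classes of the $i_{Q_n}$ in $H_2(X,\C)$ are linearly independent, as evaluation
shows. Hence there is a class $c\in H^2(X,\C)$ with $\langle c,i_{Q_n}\rangle=n$.

Suppose that $c$ maps to zero in $H^2(X,\cO)$. By the holomorphic Poincar\'e Lemma,
it then comes from a \v Cech $1$-cocycle $(\eta_{ij})$ of closed holomorphic
$1$-forms. Pull this cocycle back by the map $C\times C\to X$ which sends $(y,y')$ to
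the map equal to $y$ on $Q$ and to $y'$ elsewhere. Its component in
$$H^1(C\times C,{\rm pr}_1^*\Omega_C^1)\cong H^1(C,\Omega_C^1)\cong\C$$
can be computed on $C\times\{o\}$ as well as on the diagonal. On $C\times\{o\}$ it is
a fixed non-zero multiple of $\langle c,i_Q\rangle$. On the diagonal it is the class
of the cocycle $v\mapsto\eta_{ij}(1_Qv)$ on the curve of constant maps. These
cocycles are locally bounded, uniformly in $Q$, so their classes are bounded. This
contradicts the choice of $c$.
\end{proof}

\begin{thebibliography}{NRW01}

\bibitem[AB78]{AB78} Aron, R.~M., and P.~D.~Berner, {\it A Hahn--Banach extension
theorem for analytic mappings}, Bull. Soc. Math. France {\bf 106} (1978), 3--24.

\bibitem[Bo57]{Bo57} Bott, R., {\it Homogeneous vector bundles}, Ann. of Math.
{\bf 66} (1957), 203--248.

\bibitem[CHL13]{CHL13} Choi, Y.~S., P.~H\'ajek and H.~J.~Lee, {\it Extensions of
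smooth mappings into biduals and weak continuity}, Adv. Math. {\bf 234} (2013),
453--487.

\bibitem[DPS94]{DPS94} Demailly, J.-P., T.~Peternell and M.~Schneider, {\it Compact
complex manifolds with numerically effective tangent bundles}, J. Algebraic Geom.
{\bf 3} (1994), 295--345.

\bibitem[DPW02]{DPW02} Dimitrov, I., I.~Penkov and J.~A.~Wolf, {\it A
Bott--Borel--Weil theory for direct limits of algebraic groups}, Amer. J. Math.
{\bf 124} (2002), 955--998.

\bibitem[DM98]{DM98} Dineen, S., and P.~Mellon, {\it Holomorphic functions on
symmetric Banach manifolds of compact type are constant}, Math. Z. {\bf 229} (1998),
753--765.

\bibitem[Fa93]{Fa93} Faltings, G., {\it Stable $G$-bundles and projective
connections}, J. Algebraic Geom. {\bf 2} (1993), 507--568.

\bibitem[Ha98]{Ha98} H\'ajek, P., {\it Smooth functions on $c_0$}, Israel J. Math.
{\bf 104} (1998), 17--27.

\bibitem[HJ14]{HJ14} H\'ajek, P., and M.~Johanis, ``Smooth Analysis in Banach
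Spaces,'' De Gruyter, Berlin, 2014.

\bibitem[Le98]{Le98} Lempert, L., {\it The Dolbeault complex in infinite dimensions
I}, J. Amer. Math. Soc. {\bf 11} (1998), 485--520.

\bibitem[Le23]{Le23} Lempert, L., {\it Aron--Berner-type extension in complex Banach
manifolds}, arXiv:2303.12047.

\bibitem[LS07]{LS07} Lempert, L., and E.~Szab\'o, {\it Rationally connected varieties
and loop spaces}, Asian J. Math. {\bf 11} (2007), 485--496.

\bibitem[LZ04]{LZ04} Lempert, L., and N.~Zhang, {\it Dolbeault cohomology of a loop
space}, Acta Math. {\bf 193} (2004), 241--268.

\bibitem[MNS10]{MNS10} M\"uller, C., K.-H.~Neeb and H.~Sepp\"anen, {\it Borel--Weil
theory for root graded Banach--Lie groups}, Int. Math. Res. Not. (2010), 783--823;
arXiv:0903.1188.

\bibitem[NRW01]{NRW01} Natarajan, L., E.~Rodr\'{\i}guez-Carrington and J.~A.~Wolf,
{\it The Bott--Borel--Weil theorem for direct limit groups}, Trans. Amer. Math. Soc.
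{\bf 353} (2001), 4583--4622.

\bibitem[NS11]{NS11} Neeb, K.-H., and H.~Sepp\"anen, {\it Borel--Weil theory for
groups over commutative Banach algebras}, J. reine angew. Math. {\bf 655} (2011),
165--187; arXiv:0909.1697.

\end{thebibliography}

\end{document}
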